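\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\trop}{Trop}
\DeclareMathOperator{\val}{\mathfrak{v}}
\DeclareMathOperator{\dlog}{dlog}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ass}[equation]{Assumption}
\newtheorem{ex}[equation]{Example}
\numberwithin{equation}{subsection}

\title{Tropical tangents and osculating spaces for Mumford curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
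We study tangent lines and osculating spaces of maximally degenerate curves of any genus in any ambient dimension. The valuation of the Wronskian of an arbitrary collection of logarithmic differentials is bounded below by the value of a transport problem on the skeleton. Equality holds whenever the optimal flow is unique, and everywhere for a general curve. We deduce a description of tropical tangents by distances along the tropical curve, which uses no defining equations. It gives the tropicalizations of the Gauss image and the tangential variety, with multiplicities, under a condition on shortest paths, and for a general rational curve with any trivalent skeleton. We also show that a smooth tropicalization need not determine the Newton polytope of the tangential variety.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Background and related work}
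Let $\KK$ be an algebraically closed field, complete for a non-trivial valuation $\val$ of residue characteristic zero. The tangent lines of a curve $X\subset\PP^n$ form its \emph{Gauss image} $\G(X)$ in the Grassmannian and sweep out its \emph{tangential variety} $\tau(X)$. Its osculating spaces form further curves in Grassmannians. The Pl\"ucker coordinates of all these linear spaces are Wronskians. To tropicalize them, one has to control the cancellation in a determinant of derivatives.

Ilten and Len did this for tangents to tropically smooth plane curves \cite{IL1}, and then for tangents to complete intersection curves with general coefficients \cite{IL2}. In the second case the answer is a procedure whose input is the exponents and valuations in the defining equations. It has a geometric form when the edges of $\trop(X)$ point in general directions. They observe in \cite[\S4.3]{IL2} that no geometric form is known otherwise, and that it cannot be local on $\trop(X)$. In this paper we find such a description for maximally degenerate curves, as the first case of a formula for Wronskians of every order.

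Several earlier results are close to ours. Katz \cite{Katz} studied the valuation of the logarithmic differential of a character along the skeleton. While deriving obstructions to lifting, he showed that on certain subtrees it is a distance \cite[\S4]{Katz}. Hu and Norton \cite{HN} expanded a single differential on a plumbed Riemann surface as a sum over paths in the dual graph. For one differential, Theorem \ref{thm:introW} below is a variant of these results. Amini \cite{Amini} and Amini, Gierczak and Richman \cite{AGR} locate the zeros of a Wronskian in terms of the slopes of the tropicalized linear series. Those slopes are an input there, whereas we start from residues and edge lengths alone. For plane curves, tropical inflection points were studied in \cite{BL} and logarithmic inflection points in \cite{MR}.

\subsection{Our approach and results}
Let $C$ be a smooth projective curve, $D\subset C(\KK)$ a finite set, and $U=C\setminus D$. We call $U$ \emph{trivalent} if $(C,D)$ is stable and every component of its stable reduction is rational with three special points. The skeleton $\Gamma$ of $U$ is then a trivalent metric graph with one ray for each point of $D$. For example, suppose that $\trop(X)$ has multiplicities one and is isomorphic near each vertex to a tropical line in the plane. Then the part of $X$ in the torus is trivalent and $\Gamma=\trop(X)$; see \cite{Jell}.

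Let $\omega_1,\ldots,\omega_k$ be linearly independent \emph{logarithmic differentials}, that is, sections of $\Omega_C(D)$. Each has a residue in $\KK$ along every half-edge of $\Gamma$. For a set $B$ of $k$ half-edges, let $p_B$ be the corresponding $k\times k$ determinant of residues. Now place $k$ particles at a point $\alpha$ of an edge, and move them along $\Gamma$ to the half-edges in $B$. Charge $\val(p_B)$ for the final position, and charge $(1+2+\cdots+j)\ell$ for moving $j$ particles across a segment of length $\ell$. Let $E(\alpha)$ be the least possible cost; see \S\ref{sec:flows} for the precise definition.

\begin{thm}[See \S\ref{sec:equality}]\label{thm:introW}
Let $U$ be trivalent, and let $\varphi:\Gamma\to\RR$ be the valuation of the Wronskian of $\omega_1,\ldots,\omega_k$.
\begin{enumerate}
\item We have $\varphi(\alpha)\geq E(\alpha)$, with equality if the optimal flow at $\alpha$ is unique.
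\item We have $\varphi=E$ if the edge lengths avoid finitely many hyperplanes, which depend only on the underlying graph and the numbers $\val(p_B)$.
\item For arbitrary edge lengths and residues, $\varphi=E$ if the gluing parameters of $U$ have sufficiently general lowest order parts.
\end{enumerate}
\end{thm}

The differentials are arbitrary, so the theorem applies to osculating spaces of every order (Corollary \ref{cor:osc}). It also locates the logarithmic inflection points of space curves (Example \ref{ex:flex}). To prove it, we glue $U$ from three-holed spheres, express the Wronskian as the determinant of the gluing equations, and expand in principal minors. Gavrylenko and Lisovyy used such an expansion for isomonodromic tau functions \cite{GL}. Our main task is to show that the minor belonging to an optimal flow has the expected valuation.

We then return to tangent lines. Suppose that the normalization $U$ of the part of $X$ in the torus is trivalent. A point $\alpha\in\Gamma$ has an image $(\alpha_0,\ldots,\alpha_n)$ in $\trop(X)$. Let $d_{ij}(\alpha)$ be the distance in $\Gamma$ from $\alpha$ to the nearest edge on which $\alpha_i-\alpha_j$ is not constant.

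\begin{thm}[See Theorems \ref{thm:gauss} and \ref{thm:tau}]\label{thm:introG}
Assume that $X$ spans $\PP^n$ and $n\geq 2$. Assume either that $\Gamma$ is non-colliding (Definition \ref{def:nc}), or that $\Gamma$ is a tree and $X$ is general. Then for all but finitely many $\alpha$ there is a unique tropical tangent at $\alpha$, with Pl\"ucker coordinates
\[
\beta_{ij}=\alpha_i+\alpha_j+d_{ij}(\alpha).
\]
At the remaining points, the tropical tangents form explicit trees whose edge lengths are also differences of distances in $\Gamma$. These data determine $\trop(\G(X))$ and $\trop(\tau(X))$ with their multiplicities.
\end{thm}

Being non-colliding is a condition on shortest paths in the tropical curve alone. It holds for all smooth plane tropical curves, for curves of any genus with general edge directions, and for trees with arbitrary directions and general lengths. Some hypothesis is necessary: Example \ref{ex:fail} gives rational quartics with the same smooth tropicalization whose tangential surfaces have different Newton polytopes.

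Our results do not contain those of \cite{IL2}, whose curves need not be maximally degenerate. In positive genus, the lengths and gluing parameters of a curve in a torus satisfy relations. These can force several optimal flows to cancel, and in that case we obtain only an inequality.

\subsection{Organization}
In \S\ref{sec:prelim} we set up the gluing equations. We prove Theorem \ref{thm:introW} in \S\ref{sec:wronski}. Tropical tangents are the subject of \S\ref{sec:gauss}, and the tangential variety is treated in \S\ref{sec:tau}. We follow a quartic space curve through Examples \ref{ex:run1}, \ref{ex:run2} and \ref{ex:fail}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Gluing parameters}\label{sec:glue}
We fix a splitting of $\val$, and write $\tilde y$ for the lowest order part of $y\in\KK^*$ in the residue field. \emph{Sufficiently general} means that the lowest order parts avoid a proper Zariski closed set.

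Let $U$ be trivalent. Each bounded edge $e$ of $\Gamma$ has a length $\ell_e$ and two half-edges $h,\bar h$. A ray has one half-edge and infinite length. We say that $P\in U(\KK)$ lies \emph{over} $\alpha$ if it retracts to $\alpha\in\Gamma$. The points over $\alpha$ form a disjoint union of open discs.

The universal cover of $C^{\mathrm{an}}$ is an open subset of $(\PP^1)^{\mathrm{an}}$ with deck group in $\mathrm{PGL}_2(\KK)$, by the uniformization theorems of Tate and Mumford \cite[Chapter 5]{FvdP}. The preimage of $\Gamma$ is a trivalent tree whose ends are points of $\PP^1(\KK)$. Choose a cyclic order $h\mapsto h^+$ of the half-edges at each vertex of $\Gamma$, and lift it to this tree. Let $P_h$ be the end of the path that starts along $h$ and, on entering a vertex through a half-edge $g$, always leaves through $g^+$. Let $z_h$ be the coordinate on $\PP^1$ with values $0,\infty,1$ at $P_h,P_{h^+},P_{h^{++}}$. The three coordinates at a vertex are then
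\begin{equation}\label{eqn:coords}
z,\qquad \frac1{1-z},\qquad \frac{z-1}{z}.
\end{equation}
For a bounded edge we have $P_h=P_{(\bar h)^+}$ and $P_{\bar h}=P_{h^+}$. Hence
\[
z_hz_{\bar h}=q_e\in\KK^*,\qquad \val(q_e)=\ell_e.
\]
The construction is invariant under the deck group. We call the $q_e$ the \emph{gluing parameters}. Conversely, any $q_e$ of positive valuation define a trivalent curve; compare \cite{IN}.

\subsection{Expanding differentials}\label{sec:expand}
Let $\omega$ be a logarithmic differential. On the annulus $0<\val(z_h)<\ell_e$ we write
\[
\omega=\Big(\sum_{l\geq1}a_{h,l}z_h^{-l}+w_h+\sum_{l\geq1}b_{h,l}z_h^l\Big)\dlog z_h .
\]
The number $w_h$ is the \emph{residue} along $h$. We have $a_{h,l}\to0$ as $l\to\infty$, and $a_{h,l}=0$ on rays. Comparing the two coordinates on a bounded edge gives
\begin{equation}\label{eqn:match}
w_{\bar h}=-w_h,\qquad a_{\bar h,l}+q_e^l\,b_{h,l}=0.
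\end{equation}
The residues at a vertex $v$ sum to zero. On the preimage of the open star of $v$, the Mittag-Leffler decomposition reads
\begin{equation}\label{eqn:ML}
\omega=\rho_v+\sum_{h\text{ at }v}\ \sum_{l\geq1}a_{h,l}z_h^{-l}\dlog z_h,
\end{equation}
where $\rho_v$ is the form on $\PP^1$ with at most simple poles at the three points $P_h$ and residues $w_h$. By \eqref{eqn:coords}, each $b_{h,l}$ is therefore a convergent linear combination, with \emph{integer} coefficients, of the residues and the $a_{g,j}$ at the same vertex.

If all residues of $\omega$ vanish, then $\omega=0$. Indeed, \eqref{eqn:match} shows that a non-zero $a_{h,l}$ of least valuation cannot exist. So linearly independent differentials have some $p_B\neq0$.

\subsection{Wronskians}
Put $T(j)=1+2+\cdots+|j|$. Write $\omega_i=f_i\dlog z$ with $z=z_h$, and set
\[
W=\det\Big(\big(z\tfrac{d}{dz}\big)^jf_i\Big)_{0\leq j<k,\ 1\leq i\leq k}.
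\]
Then $W\cdot(\dlog z)^{T(k)}$ is independent of the coordinate. The three forms $\dlog z_h$ at a vertex differ by units over that vertex. Thus $\val(W(P))$ is well defined for $P\in U(\KK)$, and the valuation of $W$ is a continuous piecewise linear function $\varphi$ on $\Gamma$. If there are points over $\alpha$, then $\varphi(\alpha)$ is the minimum of $\val(W(P))$ over these points. By the slope formula \cite{Amini,AGR}, the number of zeros of $W$ over $\alpha$, counted with multiplicity, is
\begin{equation}\label{eqn:slope}
T(k)\big(\mathrm{valence}(\alpha)-2\big)-\big(\text{sum of the outgoing slopes of $\varphi$ at $\alpha$}\big).
\end{equation}

\subsection{Multiplicities}\label{sec:multfacts}
We use two standard facts. For a cell $F$, let $N_F$ be the lattice of integer vectors parallel to $F$.
\begin{enumerate}
\item If a smooth curve maps birationally onto a closed curve in a torus, then the multiplicity of an edge of the tropicalization is the sum of the stretching factors of the edges of the skeleton above it \cite[Corollary 5.9]{BPR}.
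\item If a homomorphism of tori $\pi$ maps $Y$ birationally to $Z$, then a maximal cell $F'$ of $\trop(Z)$ has multiplicity $\sum_F\mathrm{mult}(F)\,[N_{F'}:\pi(N_F)]$. After subdividing, the sum is over the cells of $\trop(Y)$ mapping onto $F'$; see \cite{ST} and \cite[Theorem C.1]{OP}.
\end{enumerate}

\section{The Tropical Wronskian}\label{sec:wronski}
\subsection{Flows}\label{sec:flows}
Fix $\omega_1,\ldots,\omega_k$ and a point $\alpha$ in the interior of an edge or ray. We subdivide $\Gamma$ so that $\alpha$ is a two-valent vertex.

A \emph{flow} assigns an integer $n_h$ to each half-edge, with $n_{\bar h}=-n_h$ and with $n_h=0$ on rays. We think of $n_h$ as the number of particles leaving along $h$, and call $h$ \emph{incoming} if $n_h<0$. Write $T(n_e)$ for $T(n_h)=T(n_{\bar h})$. The number of particles that stop at a vertex is
\[
s_\alpha=k-\sum_{h\text{ at }\alpha}n_h,\qquad s_v=-\sum_{h\text{ at }v}n_h\quad(v\neq\alpha).
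\]

\begin{defn}
A \emph{configuration} is a pair $(B,n)$ of a set $B$ of $k$ half-edges and a flow $n$, such that $B$ has exactly $s_v$ elements at each vertex $v$. Its \emph{cost} is
\[
\val(p_B)+\sum_eT(n_e)\ell_e,\qquad p_B=\det\big(w_h(\omega_i)\big)_{h\in B,\ 1\leq i\leq k}.
\]
Let $E(\alpha)$ be the least cost. A configuration of this cost is \emph{optimal}, as is its flow.
\end{defn}

An optimal flow has no directed cycle, since removing one lowers the cost. Hence it satisfies $|n_h|\leq k$, and only finitely many configurations need to be considered.

\begin{lemma}\label{lemma:opt}
Let $(B,n)$ be optimal.
\begin{enumerate}
\item If $(B',n)$ is a configuration and $B'$ contains an incoming half-edge, then $\val(p_{B'})>\val(p_B)$.
\item We have $s_v\leq1$ for all $v$. If $v\neq\alpha$ and $s_v=1$, then exactly one half-edge at $v$ is incoming.
\item No half-edge at $\alpha$ is incoming.
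\item If $n'$ is an optimal flow with $T(n'_e)=T(n_e)$ for all $e$, then $n'=n$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first claim, we may assume $p_{B'}\neq0$. Let $h\in B'$ be incoming; then $\bar h\notin B'$. Replace $h$ by $\bar h$, and send one particle fewer along this edge. The result is a configuration with the same minor up to sign and strictly smaller cost. So $(B',n)$ is not optimal.

The residues at a vertex sum to zero and $p_B\neq0$. Hence $s_\alpha\leq1$, and $s_v\leq2$ elsewhere. Let $v\neq\alpha$ have $s_v\geq1$, so that some $h$ at $v$ is incoming. If $s_v=2$, any two half-edges at $v$ give the same minor up to sign. We may then arrange that $h\in B$, contradicting (1). If $s_v=1$ and two half-edges at $v$ are incoming, then $B$ contains the third. Thus $p_B$ is a signed sum of two minors to which (1) applies, again a contradiction. This proves (2).

Every vertex $v\neq\alpha$ that some particle leaves has an incoming half-edge. If $\alpha$ had one too, we could follow the flow backwards indefinitely and find a directed cycle. This proves (3).

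In (4), we have $n'_h=\pm n_h$ for all $h$. The numbers $s_v$ for the two flows have the same parity, so they agree by (2). Then $(B,(n+n')/2)$ is a configuration, and its cost is less than $E(\alpha)$ unless $n=n'$.
\end{proof}

\subsection{The leading term}
Let $P$ lie over $\alpha$, and let $h$ be a half-edge of the original edge $e$ containing $\alpha$. We give the two half-edges at $\alpha$ the coordinates $z=z_h/z_h(P)$ and $1/z$. The two parts of $e$ then have gluing parameters
\[
q'=z_h(P),\qquad q''=q_e/z_h(P),
\]
where $q''$ is absent if $e$ is a ray. Everything in \S\ref{sec:expand} holds for the subdivided graph. At $\alpha$, the expansion \eqref{eqn:ML} is the Laurent series in $z$.

\begin{prop}\label{prop:lead}
For each optimal flow $n$, choose an optimal configuration $(B(n),n)$. There are non-zero integers $c_n$, depending only on the graph with its cyclic orders and on $(B(n),n)$, such that
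\[
W(P)=\sum_{n\text{ optimal}}c_n\,p_{B(n)}\prod_eq_e^{T(n_e)}+\big(\text{terms of valuation}>E(\alpha)\big).
\]
The product is over the bounded edges of the subdivided graph.
\end{prop}
\begin{proof}
\emph{Step 1: a finite determinant.} Fix $N\geq k$. Take as unknowns the coordinates $\xi_1,\ldots,\xi_k$ of $\omega=\sum\xi_i\omega_i$, together with the $a_{h,l}$ for $h$ on a bounded edge and $l\leq N$. Set the other $a_{h,l}$ to zero. Each residue is a linear form in $\xi$. Through \eqref{eqn:ML}, each $b_{h,l}$ is a linear form in the unknowns, and so is
\[
y_j=\big(z\tfrac d{dz}\big)^j(\omega/\dlog z)\big|_{z=1},\qquad 0\leq j<k.
\]
The $y_j$ are integer combinations of the residues and the $a_{h,l}$ at $\alpha$.

Let $M_N$ be the square matrix of the forms $a_{\bar h,l}+q_e^lb_{h,l}$ and $y_j$. Its block for the first group of forms and the unknowns $a$ is congruent to the identity modulo the maximal ideal. Let $u_N$ be the determinant of this block. To the column of $\xi_i$, add the combination of the other columns whose coefficients are the actual values $a_{h,l}(\omega_i)$. By \eqref{eqn:match}, the entries of the new column in the first group of rows tend to zero uniformly as $N\to\infty$. Its other entries tend to those of the matrix defining $W(P)$. The columns of the unknowns $a$ have entries of non-negative valuation, so
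\[
\det M_N/u_N\longrightarrow W(P).
\]
It therefore suffices to prove the formula for $\det M_N$ with $N$ large.

\emph{Step 2: expansion in minors.} By linearity in the rows,
\[
\det M_N=\sum_I q^I\Delta_I,\qquad q^I=\prod_{(h,l)\in I}q_{e(h)}^l .
\]
Here $I$ ranges over sets of pairs $(h,l)$, and $e(h)$ is the edge of $h$. The minor $\Delta_I$ has rows $y_j$ and $b_{h,l}$ for $(h,l)\in I$. It has columns $\xi_i$ and $a_{\bar h,l}$ for $(h,l)\in I$.

View each $(h,l)\in I$ as a particle crossing $e(h)$ and arriving through $h$. This defines a flow $n$. Assign each row $b_{h,l}$ and each column $a_{h,l}$ to the vertex of $h$, and assign the rows $y_j$ to $\alpha$. Then $v$ has $s_v$ more rows than columns.

Let $R_v$ be the abelian group generated by the symbols $w_h$ for $h$ at $v$, modulo their sum. The rows at $v$ are integer combinations of these symbols and of the unknowns $a$ at $v$. No other rows involve those unknowns. Take the exterior product of the rows at $v$, and let
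\[
A_v\in\textstyle\bigwedge^{s_v}R_v
\]
be the coefficient of the product of all its unknowns $a$. Then $\Delta_I=0$ if some $s_v<0$. Otherwise $\Delta_I$ is the value of $\pm\bigwedge_vA_v$ on $(\omega_1,\ldots,\omega_k)$. In particular, $\Delta_I$ is an integer combination of minors $p_B$ with $(B,n)$ a configuration.

The exponent of $q_e$ in $q^I$ is at least $T(n_e)$. Equality holds for all $e$ only when $I$ is
\[
I(n)=\{(h,l)\mid 1\leq l\leq-n_h\}.
\]
Thus every term has valuation at least $E(\alpha)$. Equality is possible only for $I=I(n)$ with $n$ optimal.

\emph{Step 3: the vertex factors.} Let $(B,n)$ be optimal and $I=I(n)$. At $\alpha$, the only rows are the $y_j$, by Lemma \ref{lemma:opt}(3). The columns at $\alpha$, together with the residue if $s_\alpha=1$, correspond to $k$ distinct powers of $z$. So $A_\alpha$ is a non-zero Vandermonde determinant, multiplied by the residue if $s_\alpha=1$.

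Let $v\neq\alpha$. If no half-edge at $v$ is incoming, then $A_v=1$. Otherwise, consider a rational form $\eta$ of the shape \eqref{eqn:ML} that uses only the columns at $v$. Suppose that $\eta$ has zero residue on the incoming half-edges and is annihilated by the rows at $v$. Let $o_h$ be the order of $\eta/\dlog z_h$ at $P_h$. Then $o_h\geq1-n_h$ for incoming $h$, and $o_h\geq-n_h$ for the others. If $\eta\neq0$, its divisor has degree $-2$, so
\begin{equation}\label{eqn:count}
1\geq\sum_{h\text{ at }v}o_h\geq s_v+\#\{\text{incoming half-edges at }v\}.
\end{equation}

Suppose that $s_v=1$. Let $h$ be the unique incoming half-edge at $v$, and let $g\neq h$ be the element of $B$ at $v$. Write $A_v=cw_g+c'w_h$. The integer $c$ is the determinant of the rows at $v$ on the space of forms with $w_h=0$. By \eqref{eqn:count}, this system has no non-zero solution. Hence $c\neq0$.

Suppose that $s_v=0$. Then $A_v$ is the determinant of the rows at $v$ on the space of forms with no residues. Let $\eta$ be a non-zero solution. By \eqref{eqn:count}, exactly one half-edge $h$ is incoming and all the bounds on the orders are attained. Up to a scalar,
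\[
\eta=\frac{z_h^a\,dz_h}{(1-z_h)^{b+1}},\qquad a=-n_h,\quad b=n_{h^{++}},\quad 0\leq b\leq a.
\]
Its residue at $z_h=1$ is $\pm\binom ab\neq0$, a contradiction. Hence $A_v\neq0$.

We conclude that $\Delta_{I(n)}$ is a non-zero integer multiple of $p_B$, plus integer multiples of minors $p_{B'}$ in which $B'$ contains an incoming half-edge. These have larger valuation by Lemma \ref{lemma:opt}(1).
\end{proof}

\subsection{No cancellation}\label{sec:equality}
\begin{proof}[Proof of Theorem \ref{thm:introW}]
Both $\varphi$ and $E$ are continuous along each edge, and uniqueness of the optimal flow is an open condition on $\alpha$. We may therefore restrict to the dense set of $\alpha$ having points over them. The first claim is then immediate from Proposition \ref{prop:lead}.

For the second, suppose that uniqueness fails at infinitely many $\alpha$. Then two configurations with different flows are both optimal at infinitely many points of one edge $e$. Let $x$ and $\ell_e-x$ be the lengths of the two parts of $e$, the second being omitted for a ray. The two costs agree identically in $x$. By Lemma \ref{lemma:opt}(4), they are different affine functions of $x$ and the edge lengths. So the lengths satisfy a non-trivial affine equation from a finite list. If they satisfy none of these, then $\varphi=E$ outside a finite set, and hence everywhere.

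For the third, take lowest order parts in the sum in Proposition \ref{prop:lead}. We obtain a Laurent polynomial in $\tilde q'$ and the $\tilde q_e$. Distinct optimal flows give distinct monomials by Lemma \ref{lemma:opt}(4), so this polynomial is non-zero. Only finitely many such polynomials occur as $\alpha$ varies. For general $\tilde q_e$, each remains non-zero as a polynomial in $\tilde q'$. Since $\tilde q'$ takes every non-zero value as $P$ varies over $\alpha$, some $P$ has $\val(W(P))=E(\alpha)$.
\end{proof}

\subsection{Osculating spaces}
Let $\omega_0,\ldots,\omega_n$ be linearly independent logarithmic differentials, and consider the map $(\omega_0:\cdots:\omega_n):C\to\PP^n$. For $J\subset\{0,\ldots,n\}$ of size $k$, let $E_J$ be the cost function of $(\omega_j)_{j\in J}$.

\begin{cor}\label{cor:osc}
Suppose that the optimal flow at $\alpha$ is unique for every $J$ of size $k$. Then at every point over $\alpha$, the osculating $(k-1)$-plane has tropical Pl\"ucker coordinates $\beta_J=E_J(\alpha)$.
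\end{cor}
\begin{proof}
Its Pl\"ucker coordinates are the Wronskians of the $(\omega_j)_{j\in J}$. Now apply Proposition \ref{prop:lead}.
\end{proof}

Every non-degenerate map $C\to\PP^n$ has this form after enlarging $D$. Indeed, suppose it is given by sections $x_i$ of a line bundle $L$. Adding punctures over distinct interior points of edges keeps $U$ trivalent. Once there are enough of them, $\Omega_C(D)\otimes L^{-1}$ has a non-zero section $\eta$, and we may take $\omega_i=x_i\eta$.

\begin{ex}[Logarithmic inflection points]\label{ex:flex}
Let $U\subset(\KK^*)^k$ be trivalent and $\omega_i=\dlog x_i$. The zeros of $W$ are the \emph{logarithmic inflection points}. The residues along $h$ form the direction vector of $h$ in $\RR^k$. So $\val(p_B)$ is $0$ if the directions in $B$ are independent, and $\infty$ otherwise. Let $\alpha$ lie at distance $x$ from $a$ on an edge $ab$ of length $\ell$.

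For a smooth plane tropical curve, one particle stays at $\alpha$ and the other moves to the nearest vertex. Thus $E=\min\{x,\ell-x\}$. By \eqref{eqn:slope} there are two logarithmic inflection points over each midpoint, as in \cite{MR}.

Now let $k=3$. Assume that any three consecutive edges have independent directions, and that adjacent bounded edges have different lengths. Let $\ell_a$ be the smaller length of the other two edges at $a$, and define $\ell_b$ likewise. One particle stays at $\alpha$. The other two either stop at $a$ and $b$, or travel together to one endpoint, from which one of them continues to the nearest vertex. Hence
\[
E=\min\{\ell,\ 3x+\ell_a,\ 3(\ell-x)+\ell_b\},
\]
and $E=3x+\ell_a$ on a ray. The optimal flow is unique for all but finitely many $\alpha$. By \eqref{eqn:slope}, whenever $\ell_a<\ell<\infty$ there are three logarithmic inflection points at distance $(\ell-\ell_a)/3$ from $a$. All logarithmic inflection points arise in this way.
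\end{ex}

\section{The Tropical Gauss Map}\label{sec:gauss}
\subsection{Setup}
Let $X\subset\PP^n$ be an irreducible curve meeting the torus. We assume that $X$ is not a line, that no $x_i/x_j$ with $i\neq j$ is constant on $X$, and that the normalization $U$ of its part in the torus is trivalent. Let $e_0,\ldots,e_n$ be the standard generators of $\RR^{n+1}/(1,\ldots,1)$, and let $u_h$ be the derivative of $\Gamma\to\trop(X)$ along $h$.

A \emph{character} will mean a vector $m\in\QQ^{n+1}$ with $\sum m_i=0$. It gives a logarithmic differential $\omega_m=\sum m_i\dlog x_i$, with residues $\langle m,u_h\rangle$. The \emph{roots} are the characters $m_{ij}$ for which $\omega_{m_{ij}}$ is $\omega_{ij}=\dlog(x_i/x_j)$. Up to sign and a common factor, the tangent line at $P$ has Pl\"ucker coordinates $x_ix_j\,\omega_{ij}(P)$. For $P$ over $\alpha$, its tropicalization is therefore
\begin{equation}\label{eqn:beta}
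\beta_{ij}=\alpha_i+\alpha_j+\delta_{ij},\qquad\delta_{ij}=\val(\omega_{ij}(P)).
\end{equation}
When all $\delta_{ij}$ are finite, we call $\beta$ a \emph{tropical tangent} at $\alpha$.

Let $S_m$ be the union of the closed edges on which $\langle m,u_h\rangle\neq0$, and let $d_m(\alpha)$ be the distance from $\alpha$ to $S_m$. If $S_m$ is empty, then $d_m=\infty$ and $\omega_m=0$. Since $S_{m+m'}\subset S_m\cup S_{m'}$, we have
\begin{equation}\label{eqn:ultra}
d_{m+m'}\geq\min\{d_m,d_{m'}\},\quad\text{with equality wherever } d_m\neq d_{m'}.
\end{equation}
For the single differential $\omega_m$, the cost function is $d_m$, and the optimal flows are the shortest paths to $S_m$. We abbreviate $d_{m_{ij}}$ to $d_{ij}$.

\begin{ex}[A quartic in $\PP^3$]\label{ex:run1}
We use coordinates $(\alpha_1,\alpha_2,\alpha_3)$ with $\alpha_0=0$. Consider the smooth tropical curve with vertices $a',a,b,b'$ joined in a path. The edge from $a$ to $b$ has direction $(0,0,1)$ and length $\ell_0$. The edges from $a$ to $a'$ and from $b$ to $b'$ have direction $(1,0,0)$ and lengths $\ell_1$ and $\ell_2$. There is a ray of direction $(-1,0,-1)$ at $a$, and one of direction $(-1,0,1)$ at $b$. At each of $a'$ and $b'$ there are rays of directions $(0,1,0)$ and $(1,-1,0)$.

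At the midpoint of $ab$ we have $d_{i3}=0$ for $i=0,1,2$, and
\[
d_{01}=d_{12}=\ell_0/2,\qquad d_{02}=\ell_0/2+\min\{\ell_1,\ell_2\}.
\]
\end{ex}

\subsection{Genericity conditions}
\begin{defn}\label{def:nc}
A \emph{tie} at $\alpha$ is an unordered pair of distinct shortest paths from $\alpha$ to $S_m$, for some $m$ in the span of two roots. We call $\Gamma$ \emph{non-colliding} if no vertex has a tie and no other point has more than one.
\end{defn}

The name is borrowed from the analogous condition on valuations of coefficients in \cite{IL2}.

\begin{rem}
Suppose that no non-zero $m$ in the span of two roots vanishes on all three edges at a vertex. Then ties occur only at midpoints of edges, and $\Gamma$ is non-colliding in any genus. This covers smooth plane tropical curves and curves with general edge directions. A tree with arbitrary directions is non-colliding if its lengths are general, because a tie at a vertex, or two ties at one point, gives a non-trivial linear relation among the lengths.
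\end{rem}

\begin{ass}\label{ass}
We assume one of the following.
\begin{enumerate}
\item[(a)] The graph $\Gamma$ is non-colliding.
\item[(b)] The graph $\Gamma$ is a tree, and the gluing parameters are sufficiently general.
\end{enumerate}
\end{ass}

Following \eqref{eqn:slope}, for $S_m\neq\emptyset$ we set
\[
\mu_m(\alpha)=\mathrm{valence}(\alpha)-2-\big(\text{sum of the outgoing slopes of $d_m$ at $\alpha$}\big).
\]
We call $m$ \emph{active} at $\alpha$ if $\mu_m(\alpha)>0$. This happens exactly when $\alpha$ is a vertex with all three edges in $S_m$, or when shortest paths to $S_m$ leave $\alpha$ in at least two directions. So each $m$ is active at only finitely many points. For active $m$ and any character $m'$, define
\[
\gamma_\alpha(m,m')=\max\Big\{0,\ \max_{\lambda\in\QQ^*}d_{m'-\lambda m}(\alpha)-d_m(\alpha)\Big\}\in[0,\infty].
\]
If this is positive, then \eqref{eqn:ultra} shows that $d_{m'}(\alpha)=d_m(\alpha)$ and that the maximizing $\lambda$ is unique. When $m$ and $m'$ are roots, we then call $m'-\lambda m$ a \emph{derived character} of $m$. There are finitely many of these.

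Let $m$ be a root or a derived character. Then the valuation of $\omega_m$ on $\Gamma$ is $d_m$. In case (b) this is Theorem \ref{thm:introW}(3). In case (a), two shortest paths that leave a point in the same direction would give a tie at the vertex where they separate. So the shortest path is unique outside a finite set, and Theorem \ref{thm:introW}(1) applies. In particular, if $\omega_m\neq0$, it has $\mu_m(\alpha)$ zeros over $\alpha$.

\begin{lemma}\label{lemma:discs}
Let $m$ be a root that is active at $\alpha$. The zeros of $\omega_m$ over $\alpha$ are simple and lie in distinct discs. Let $m'$ be a root or a derived character of $m$. If $\omega_{m'}\neq0$ has a zero in one of these discs, then $\gamma_\alpha(m,m')>0$.
\end{lemma}
\begin{proof}
Let $\tilde\omega_m$ be the lowest order part of $\omega_m$ at $\alpha$, a form on the residual projective line. Away from the special points, its zeros correspond to the discs containing zeros of $\omega_m$. In the second claim we may assume that $m'$ is active.

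Suppose first that $\alpha$ is a vertex in $S_m$. Then $\tilde\omega_m$ is the logarithmic form with residues $\langle m,u_h\rangle$. It has one zero, which is independent of the gluing parameters and determines the residues up to a scalar. If $\alpha\in S_{m'}$ as well and the zeros agree, then some $m'-\lambda m$ vanishes on all edges at $\alpha$. Hence $\gamma_\alpha(m,m')>0$. This settles all vertices in case (a).

Next let $\alpha$ be interior to an edge. Both slopes of $d_m$ are $-1$ and the residue is zero. So $\tilde\omega_m=(Az+A'z^{-1})\dlog z$ with $AA'\neq0$, which has two simple zeros. In case (a), $m$ and $m'$ have the same two shortest paths. Choose $\lambda$ so that $m''=m'-\lambda m$ vanishes on the edges at the end of the first path. Then $m''$ is not active at $\alpha$, since there is no second tie. If $d_{m''}(\alpha)=d_m(\alpha)$, then $\tilde\omega_{m''}=\tilde\omega_{m'}-\lambda\tilde\omega_m$ has no zeros, so $\tilde\omega_m$ and $\tilde\omega_{m'}$ have no common zero. Otherwise $\gamma_\alpha(m,m')>0$. This completes case (a).

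Now assume (b). For $\alpha\notin S_m$ and a direction $h$ at $\alpha$, Proposition \ref{prop:lead} attaches to the shortest paths leaving along $h$ a polynomial
\[
A_h(m)=\sum_{\text{paths}}c\,\langle m,u\rangle\prod_e\tilde q_e.
\]
Here $u$ is the direction of a chosen onward edge at the end of the path, $c$ is a non-zero integer independent of $m$, and $e$ ranges over the edges of $\Gamma$ that the path traverses completely. If $\alpha$ is interior to an edge, then $A$ and $A'$ are the two $A_h(m)$, up to factors independent of $m$. A common zero thus forces the vectors $(A_h(m))_h$ and $(A_h(m'))_h$ to be proportional.

If $\alpha\notin S_m$ is a vertex, then $\tilde\omega_m$ has no residues and at most double poles. Applying Proposition \ref{prop:lead} near $\alpha$ on each edge gives
\[
\tilde\omega_m=\sum_hA_h(m)\,z_h^{-1}\dlog z_h.
\]
Each $A_h(m)$ is $\tilde q_{e(h)}$ times a polynomial in the parameters of the edges beyond $e(h)$. For a ray, $A_h(m)=0$ and we treat $\tilde q_{e(h)}$ as a dummy variable. As the three $\tilde q_{e(h)}$ vary, $\tilde\omega_m$ moves in a linear system with no base points away from the special points. By Bertini's theorem, its zeros are in general simple and avoid any given finite set. This proves the first claim. It also excludes a common zero when $\alpha$ lies in exactly one of $S_m$ and $S_{m'}$. Suppose that $\alpha$ lies in neither, and that the two vectors $(A_h)_h$ are not proportional. A common zero at a given point then imposes two independent linear conditions on the three parameters. So for general parameters there is no common zero.

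It remains to treat the case where $(A_h(m))_h$ and $(A_h(m'))_h$ are proportional. By generality, they are proportional as vectors of polynomials. At least two entries are non-zero. Since $\Gamma$ is a tree, the ratios $A_h(m')/A_h(m)$ for different $h$ involve disjoint sets of variables, so they equal a constant $\lambda\in\QQ^*$. Distinct paths leaving along $h$ give distinct monomials. Hence $m$ and $m'$ have the same shortest paths, and $m'-\lambda m$ vanishes on all edges at their ends. Thus $\gamma_\alpha(m,m')>0$.
\end{proof}

\subsection{Simultaneous cancellation}
We now enlarge $\Gamma$ to a metric graph $\Gamma^+$ carrying functions $\delta_{ij}$. On $\Gamma$ we set $\delta_{ij}=d_{ij}$.

By \eqref{eqn:ultra}, the condition $\gamma_\alpha(m,m')>0$ is an equivalence relation on the roots active at $\alpha$. For each class, take one ray $[0,\infty)$ for each of its members, and glue the rays of $m$ and $m'$ along $[0,\gamma_\alpha(m,m')]$. This gives a rooted tree. The number $\mu_m(\alpha)$ is constant on the class, and we attach that many copies of the tree to $\Gamma$ at $\alpha$. At the point $s$ of the ray of $m$, we keep the coordinates $\alpha_i$ and set
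\begin{equation}\label{eqn:ray}
\delta_{ij}=d_{ij}(\alpha)+\min\{s,\gamma_\alpha(m,m_{ij})\}.
\end{equation}

\begin{thm}\label{thm:gauss}
Under Assumption \ref{ass}, the graph $\Gamma^+$ is the skeleton of the complement in $U$ of the zeros of the $\omega_{ij}$. If $P$ retracts to $p\in\Gamma^+$, then $\val(\omega_{ij}(P))=\delta_{ij}(p)$.

Consequently, $\trop(\G(X))$ is the image of $\Gamma^+$ under $\beta=(\alpha_i+\alpha_j+\delta_{ij})_{i<j}$. The multiplicity of an edge is the sum of the stretching factors of the edges of $\Gamma^+$ above it.
\end{thm}
\begin{proof}
Consider a disc over $\alpha$, and choose a coordinate $\zeta$ identifying it with $\{\val(\zeta)>0\}$. If $\omega_{ij}$ has no zero in the disc, its valuation there is constantly $d_{ij}(\alpha)$. If the differential of a root $m$ has a zero $\zeta_m$ in the disc, then Lemma \ref{lemma:discs} gives
\[
\val(\omega_m(P))=d_m(\alpha)+\val(\zeta(P)-\zeta_m).
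\]

Let $m'$ be another root, and put $\gamma=\gamma_\alpha(m,m')$. If $\gamma=0$, then $\omega_{m'}$ has no zero in the disc. If $\gamma>0$, let $m''=m'-\lambda m$ be the derived character. By \eqref{eqn:ultra} we have $\gamma_\alpha(m,m'')=0$. So by the lemma, $\omega_{m''}$ has constant valuation $d_m(\alpha)+\gamma$ on the disc. From
\[
\omega_{m'}=\lambda\omega_m+\omega_{m''}
\]
we see that $\omega_{m'}$ has one zero $\zeta_{m'}$ in the disc, and that $\val(\zeta_m-\zeta_{m'})=\gamma$.

Thus the roots whose differentials vanish in the disc form one equivalence class, and their zeros span the tree described above. Each class occurs in $\mu_m(\alpha)$ discs. This identifies the skeleton.

Given $P$ in the disc, choose $m$ in the class so that $s=\val(\zeta(P)-\zeta_m)$ is maximal. Then $P$ retracts to the point $s$ on the ray of $m$. For every $m'$ in the class we have $\val(\zeta(P)-\zeta_{m'})=\min\{s,\gamma_\alpha(m,m')\}$, which proves \eqref{eqn:ray}. The last claims follow from \eqref{eqn:beta} and \S\ref{sec:multfacts}(1), since the Gauss map is birational in characteristic zero.
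\end{proof}

\begin{ex}[Example \ref{ex:run1} continued]\label{ex:run2}
Take general lengths with $\ell_1<\ell_2$. At the midpoint of $ab$, the active roots are $\pm m_{01}$ and $\pm m_{12}$. Since $m_{01}+m_{12}=m_{02}$, we have $\gamma(m_{01},m_{12})=\ell_1$. So $\Gamma^+$ has two trees attached at this point. Each is a segment of length $\ell_1$ followed by two rays. Along the segment, $\delta_{01}$ and $\delta_{12}$ increase together until they reach $\delta_{02}$. Along each ray, only one of them continues to increase.
\end{ex}

\section{Tropical Tangential Varieties}\label{sec:tau}
\subsection{Tropicalization and multiplicities}
The support of the tropical dual variety of $X$ can be read off from $\trop(\G(X))$ by \cite[Theorem 5.2.1]{IL2}. The same holds for $\tau(X)$, and here we make the answer explicit.

Put $\delta_{ii}=\infty$. For $p\in\Gamma^+$ and $r\in\RR$, the condition $\delta_{ij}(p)>r$ is an equivalence relation on $\{0,\ldots,n\}$. We call its classes \emph{blocks}. For $p\in\Gamma$ and $r\geq0$, the indices $i$ and $j$ lie in the same block exactly when $\alpha_i-\alpha_j$ is constant near the closed ball of radius $r$ about $p$.

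Subdivide $\Gamma^+$ so that on the interior of each edge $\varepsilon$, the $\delta_{ij}$ are affine and their order is constant. For a proper subset $J\subset\{0,\ldots,n\}$, let $F_{\varepsilon,J}$ be the closure of the set of $(p,r)$ with $p$ interior to $\varepsilon$ for which $J$ is a block. Choose $i\in J$, and map this cell to $\RR^{n+1}/(1,\ldots,1)$ by
\begin{equation}\label{eqn:cell}
(p,r)\longmapsto\alpha(p)+r\sum_{j\in J}e_j+\sum_{j\notin J}\delta_{ij}(p)\,e_j.
\end{equation}
The map does not depend on $i$. Its \emph{weight} is the index of the lattice generated by its two partial derivatives in the saturation of that lattice. The weight is zero if the derivatives are dependent.

\begin{thm}\label{thm:tau}
Suppose that Assumption \ref{ass} holds and that $X$ is not contained in a plane. Then $\trop(\tau(X))$ is the union of the images of the maps \eqref{eqn:cell}. The multiplicity at a general point is the sum of the weights of the cells whose images contain it.
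\end{thm}
\begin{proof}
Let $P$ retract to $p$. Put $\theta_0=0$ and $\theta_j=\omega_{j0}(P)$. Apart from $P$, the points of the tangent line are $y_j=x_j(P)(\lambda+\theta_j)$ for $\lambda\in\KK$. Choose $i$ with $r=\val(\lambda+\theta_i)$ maximal. By Theorem \ref{thm:gauss},
\[
\val(y_j)=\alpha_j+\min\{r,\delta_{ij}(p)\}.
\]
Every $i$ and every $r$ in the value group occur. This gives the support.

Let $Y$ be the graph of the Gauss map, and let $Z$ be the surface of pairs consisting of a point of $Y$ and a point $y$ on its tangent line. We restrict both to their ambient tori. By the above, the maximal cells of $\trop(Z)$ are parametrized by the $F_{\varepsilon,J}$. After subdividing, let $F$ be such a cell, lying over an edge $\varepsilon'$ of $\trop(Y)$.

Pick $i\in J$ and $j\notin J$. The function $y_i/y_j$ defines a birational map $Z\to Y\times\KK^*$. On each tropical line, its valuation is strictly monotone along the path joining the ends $i$ and $j$, and locally constant elsewhere. So $F$ is the only cell above a general point of its image. By \S\ref{sec:multfacts},
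\[
\mathrm{mult}(F)\,[N_{\varepsilon'}\oplus\ZZ:N_F]=\mathrm{mult}(\varepsilon')=\sum_\varepsilon\sigma_\varepsilon,
\]
where $\varepsilon$ ranges over the edges of $\Gamma^+$ above $\varepsilon'$ and $\sigma_\varepsilon$ is the stretching factor. Let $L_\varepsilon\subset N_F$ be generated by the two partial derivatives of the parametrization by $F_{\varepsilon,J}$. The derivative in $r$ maps to $(0,1)\in N_{\varepsilon'}\oplus\ZZ$, so $L_\varepsilon$ has index $\sigma_\varepsilon$ in that lattice. Therefore
\[
\mathrm{mult}(F)=\sum_\varepsilon[N_F:L_\varepsilon].
\]
Since $X$ is not planar, $Z\to\tau(X)$ is birational \cite[\S6.3]{IL2}. A second application of \S\ref{sec:multfacts}(2) completes the proof.
\end{proof}

If $n=2$, then $\tau(X)$ is the whole plane. Thus Theorems \ref{thm:gauss} and \ref{thm:tau} prove Theorem \ref{thm:introG}.

\subsection{A colliding curve}
We finish by showing that Assumption \ref{ass} cannot be dropped, even for smooth tropical curves of genus zero.

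\begin{ex}[Example \ref{ex:run1} continued]\label{ex:fail}
Let $\KK$ be the completed field of Puiseux series in $t$ over $\CC$. For $c\in\CC^*$, let $X_c\subset\PP^3$ be the non-planar rational quartic parametrized by
\[
x_0=1,\quad x_1=\frac{(z-t)(z-t^{-1})}{z},\quad x_2=\frac{(z-t-t^2)\big(z-(t+ct^2)^{-1}\big)}{(z-t)(z-t^{-1})},\quad x_3=\frac1z.
\]
Its tropicalization does not depend on $c$. It is the curve of Example \ref{ex:run1} with $\ell_0=2$ and $\ell_1=\ell_2=1$, which has two ties at the midpoint of $ab$.

The point $Q=(0:0:0:1)$ does not lie on $X_c$. The projection $(x_0:x_1:x_2)$ from $Q$ is unramified at the six punctures. Elsewhere $x_3$ is a local coordinate, so the parametrization is an immersion. Hence $Q\in\tau(X_c)$ if and only if $x_1$ and $x_1x_2$ have a common critical point in $U$. Their critical points are given by
\[
z^2=1\qquad\text{and}\qquad z^2=\frac{1+t}{1+ct},
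\]
respectively. So the equation of the surface $\tau(X_c)$ contains a pure power of $x_3$ if and only if $c\neq1$. The Newton polytope of $\tau(X)$, and with it $\trop(\tau(X))$, is therefore not determined by $\trop(X)$.
\end{ex}

\end{document}
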